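\documentclass[11pt]{amsart}
\usepackage{times}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\mr{{\mathbb R}}
\numberwithin{equation}{section}

\title[A short proof of the Baudoin--Ouyang kernel expansion]{A short proof of the Baudoin--Ouyang small-time kernel expansion for equations driven by fractional Brownian motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Baudoin and Ouyang on the small-time density of the solution of
\[
X^x_t=x+\sum_{i=1}^d\int_0^tV_i(X^x_s)\,dB^i_s,
\]
where $B$ is a fractional Brownian motion with Hurst parameter $H>1/2$. We show that their assumptions force the vector fields to commute. As a result, for all $t>0$ and $x,y\in\mr^d$,
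\[
p(t;x,y)=\frac{1}{(2\pi t^{2H})^{d/2}\,|\det(V_1(y),\dots,V_d(y))|}\,e^{-\frac{d^2(x,y)}{2t^{2H}}},
\]
and their expansion holds with zero remainder.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $B$ be a fractional Brownian motion in $\mr^d$ with Hurst parameter $H\in(1/2,1)$. Let $V_1,\dots,V_d$ be smooth vector fields on $\mr^d$ whose derivatives of every positive order are bounded; this includes the $C^\infty$-bounded case. We consider the Young equation
\begin{equation}\label{sde}
X^x_t=x+\sum_{i=1}^d\int_0^tV_i(X^x_s)\,dB^i_s,
\end{equation}
and write $\sigma(y)$ for the matrix with columns $V_1(y),\dots,V_d(y)$. The following is the main theorem of Baudoin and Ouyang \cite{BO}.

\begin{theorem}\label{BOthm}
Suppose that:
\begin{itemize}
\item[(A1)] $\sigma(y)$ is invertible for every $y\in\mr^d$;
\item[(A2)] $[V_i,V_j]=\sum_{l}\omega_{ij}^lV_l$ on $\mr^d$, where the functions $\omega_{ij}^l$ are smooth and bounded and satisfy $\omega_{ij}^l=-\omega_{il}^j$.
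\end{itemize}
Let $d(x,y)$ be the distance of the Riemannian metric that makes $V_1,\dots,V_d$ orthonormal, and let $p(t;x,\cdot)$ be the density of $X^x_t$. Every point has a neighborhood $V$ such that, for $N\ge0$ and $x,y\in V$,
\begin{equation}\label{expansion}
p(t;x,y)=\frac{1}{t^{Hd}}\,e^{-\frac{d^2(x,y)}{2t^{2H}}}\bigg(\sum_{i=0}^Nc_i(x,y)t^{2iH}+r_{N+1}(t,x,y)t^{2(N+1)H}\bigg).
\end{equation}
The $c_i$ are smooth on $V\times V$, and there is $t_0>0$ such that, for all multi-indices $\alpha,\beta$ and all $k\ge0$,
\begin{equation}\label{remainder}
\sup_{0<t\le t_0}\ \sup_{(x,y)\in V\times V}\big|\partial_x^\alpha\partial_y^\beta\partial_t^kr_{N+1}(t,x,y)\big|<\infty.
\end{equation}
\end{theorem}

We shall obtain it from an exact formula.

\begin{theorem}\label{exact}
Under (A1) and (A2), for all $t>0$ and $x,y\in\mr^d$,
\[
p(t;x,y)=\frac{1}{(2\pi t^{2H})^{d/2}\,|\det\sigma(y)|}\,e^{-\frac{d^2(x,y)}{2t^{2H}}}.
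\]
Hence Theorem \ref{BOthm} holds with $V=\mr^d$, with $c_0(x,y)=(2\pi)^{-d/2}|\det\sigma(y)|^{-1}$, with $c_i=0$ for $i\ge1$, and with $r_{N+1}=0$ for $N\ge0$.
\end{theorem}

The proof in \cite{BO} adapts the approach of Ben Arous \cite{BA} for Brownian motion. It combines large deviations, the Laplace method on path space, Fourier inversion and Malliavin integration by parts. Inahama \cite{In1} later used Watanabe's distribution theory to obtain expansions at fixed endpoints for general elliptic equations with drift. He also remarked that (A2) is probably restrictive \cite[Section 9]{In1}. For the rough case, see \cite{In2} and the survey \cite{BO2}.

Our argument is geometric. Assumption (A2) says that the $V_i$ are an orthonormal frame of Killing fields, and we show that on $\mr^d$ such a frame comes from a global coordinate system $f$. In these coordinates equation \eqref{sde} reads $f(X^x_t)=f(x)+B_t$, which gives the density. To find $f$, we integrate the coframe $\sigma^{-1}$ in all the directions in which it has no periods. A length comparison shows that the zero set of the resulting map is compact, and Brouwer's fixed point theorem then shows that no direction was left out. Apart from Brouwer's theorem, we use only the Hopf--Rinow theorem and the basic theory of Young equations.

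The geometric fact itself is a consequence of classical work. A complete simply connected manifold with an orthonormal Killing frame is a product of a Euclidean space, compact simple Lie groups and $7$-spheres. This classification goes back to Cartan and Schouten \cite{CS}; see D'Atri and Nickerson \cite{DN}, Wolf \cite{Wo}, Berestovski\u{\i} and Nikonorov \cite{BN}, and Agricola and Friedrich \cite{AF}. On a contractible manifold only the Euclidean factor can occur. We do not use the classification. The idea of separating flat directions from a compact factor is borrowed from the splitting theorems of Toponogov and of Cheeger and Gromoll \cite{CG}, which we do not use either. Solving an equation with commuting fields by a change of variables is due to Doss \cite{Do} and Sussmann \cite{Su}; see Baudoin and Coutin \cite{BC} for fractional Brownian motion. What we add is a short direct proof of the geometric fact, and the observation that it settles Theorem \ref{BOthm}. We have not found either in the literature.

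Section 2 collects the standard tools. Section 3 constructs the coordinates $f$, and Section 4 deduces the two theorems.

\begin{remark}
We use that (A1) and (A2) hold on all of $\mr^d$, as assumed in \cite{BO}. On the group $SU(2)$ there is a non-commuting frame satisfying the same structure equations, and the step based on Brouwer's theorem fails there. We make no claim about such manifolds, or about fields that satisfy (A2) only locally. Those cases call for methods such as the ones in \cite{BO,In1}.
\end{remark}

\begin{remark}
The conclusion of Theorem \ref{BOthm} already forces the expansion to terminate. Indeed, \eqref{expansion} at order $N+2$ gives $r_{N+1}=c_{N+1}+c_{N+2}t^{2H}+O(t^{4H})$, while \eqref{remainder} with $k=2$ gives $r_{N+1}=a+bt+O(t^2)$ for fixed $x,y$. Since $1<2H<2$, these are compatible only if $c_{N+2}=0$.
\end{remark}

\section{Preliminaries}

\subsection{Young equations}

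The vector $B_t$ is centered Gaussian with covariance $t^{2H}I$. Fix $\lambda\in(1/2,H)$. Almost surely $B$ is locally $\lambda$-H\"older, and \eqref{sde} has a unique locally $\lambda$-H\"older solution \cite{NR}. Young's inequality \cite{Yo} states that, for $\lambda$-H\"older functions $a,b$ on $[0,T]$,
\begin{equation}\label{young}
\int_s^ta_r\,db_r=a_s(b_t-b_s)+O(|t-s|^{2\lambda}),
\end{equation}
uniformly in $0\le s\le t\le T$.

\subsection{Notation and two classical theorems}

Assume (A1) and (A2) from now on. For $u\in\mr^d$, put $V_u=\sum_iu_iV_i=\sigma u$. This field is Lipschitz, so its flow $e^{sV_u}=e^{V_{su}}$ is defined for all $s\in\mr$, and $(u,y)\mapsto e^{V_u}y$ is smooth.

Let $\theta$ be the $\mr^d$-valued one-form given by $\theta_y(\xi)=\sigma(y)^{-1}\xi$, so that $\theta(V_u)=u$. The Riemannian metric of Theorem \ref{BOthm} is $g(\xi,\eta)=\theta(\xi)\cdot\theta(\eta)$, and $\nabla$ denotes its Levi-Civita connection. The dot and $|\cdot|$ always refer to the Euclidean structure. Curves are piecewise smooth and parametrized by $[0,1]$. The energy of a curve $c$ is
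\[
E(c)=\int_0^1|\theta(c'(s))|^2\,ds.
\]
By the Cauchy--Schwarz inequality, $d^2(c(0),c(1))\le E(c)$.

We shall use the following two theorems.
\begin{itemize}
\item \emph{Hopf--Rinow} \cite[Chapter 7]{dC}. If all geodesics of a connected Riemannian manifold are defined for all time, then any two points are joined by a geodesic whose length is their distance.
\item \emph{Brouwer} \cite[Section 2]{Mi}. A continuous map from a closed Euclidean ball to itself has a fixed point.
\end{itemize}

\section{Straightening the vector fields}

\subsection{Geodesics and loops}

The first lemma is standard. It is the only place where (A2) is used directly.

\begin{lemma}\label{killing}
The maps $e^{V_u}$ are isometries of $g$. For all $x,y\in\mr^d$ there is $v\in\mr^d$ with $y=e^{V_v}x$ and $|v|=d(x,y)$.
\end{lemma}

\begin{proof}
Since $g(V_j,V_l)$ is constant, the Lie derivative of $g$ along $V_i$ satisfies
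\[
(\mathcal L_{V_i}g)(V_j,V_l)=-g([V_i,V_j],V_l)-g(V_j,[V_i,V_l])=-\omega_{ij}^l-\omega_{il}^j=0.
\]
So $\mathcal L_{V_u}g=0$ for every $u$, which is the first claim. Equivalently, $\nabla V_u$ is skew-symmetric. Hence, for every vector field $Y$,
\[
g(\nabla_{V_u}V_u,Y)=-g(\nabla_YV_u,V_u)=-\tfrac12Y(|u|^2)=0.
\]
Thus $s\mapsto e^{sV_u}x$ is a geodesic of speed $|u|$, defined for all time. Its initial velocity $\sigma(x)u$ is arbitrary, so every geodesic has this form. The second claim now follows from the Hopf--Rinow theorem.
\end{proof}

Fix a point $o\in\mr^d$. We call the vector $\oint_c\theta\in\mr^d$ the \emph{period} of a loop $c$ based at $o$.

\begin{lemma}\label{loop}
If $|v|=d(o,e^{V_v}o)$, then every loop $c$ based at $o$ satisfies
\[
\Big|v\cdot\oint_c\theta\Big|\le\frac12E(c).
\]
\end{lemma}

\begin{proof}
The curve $\gamma(s)=e^{sV_v}(c(s))$ goes from $o$ to $e^{V_v}o$. A vector field is invariant under its own flow, so $\gamma'(s)$ is the image of $c'(s)+V_v(c(s))$ under the differential of the isometry $e^{sV_v}$. Therefore
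\[
|v|^2\le E(\gamma)=\int_0^1|\theta(c'(s))+v|^2\,ds=E(c)+2\,v\cdot\oint_c\theta+|v|^2.
\]
This gives $-v\cdot\oint_c\theta\le E(c)/2$. Reversing $c$ changes the sign of the period and preserves the energy, which gives the other inequality.
\end{proof}

\subsection{Vanishing of the periods}

\begin{proposition}\label{flat}
There is a smooth diffeomorphism $f:\mr^d\to\mr^d$ such that $Df=\sigma^{-1}$ and $|f(y)-f(x)|=d(x,y)$ for all $x,y$.
\end{proposition}

\begin{proof}
Let $W\subset\mr^d$ be the linear span of all periods, and let $P$ be the orthogonal projection onto $W^\perp$. The form $P\theta$ integrates to zero along every loop based at $o$. So $f(y)=\int_o^yP\theta$ does not depend on the path, and it defines a smooth map $f:\mr^d\to W^\perp$ with $f(o)=0$ and $Df=P\sigma^{-1}$. In particular $Df\,V_u=Pu$, so that
\begin{equation}\label{shift}
f(e^{V_u}y)=f(y)+Pu,\qquad u,y\in\mr^d.
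\end{equation}

\emph{Step 1: the closed set $K=f^{-1}(0)$ is compact.} Choose loops $c_1,\dots,c_m$ whose periods form a basis of $W$. Then
\[
Q=\Big\{v\in W:\ \Big|v\cdot\oint_{c_j}\theta\Big|\le\frac12E(c_j)\text{ for }j=1,\dots,m\Big\}
\]
is compact. Let $y\in K$. By Lemma \ref{killing}, $y=e^{V_v}o$ with $|v|=d(o,y)$. By \eqref{shift}, $Pv=f(y)=0$, that is, $v\in W$. Lemma \ref{loop} then gives $v\in Q$. So $K$ lies in the image of $Q$ under the continuous map $v\mapsto e^{V_v}o$.

\emph{Step 2: $W=\{0\}$.} Let $w\in W$ and $s>0$, and consider the continuous map
\[
\Psi_s(y)=e^{V_u}y,\qquad\text{where }u=sw-f(y).
\]
Here $Pu=-f(y)$, so \eqref{shift} shows that $\Psi_s$ sends all of $\mr^d$ into $K$. Brouwer's theorem, applied to a closed ball containing $K$, gives a fixed point $y_s\in K$. As $f(y_s)=0$, this means that $e^{sV_w}y_s=y_s$. Hence
\[
\int_0^1V_w(e^{rsV_w}y_s)\,dr=\frac{e^{sV_w}y_s-y_s}{s}=0.
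\]
Let $s\to0$ along a sequence for which $y_s$ converges to some $y_*\in K$. We obtain $\sigma(y_*)w=V_w(y_*)=0$, so $w=0$ by (A1).

\emph{Step 3: conclusion.} We now have $P=I$, so $Df=\sigma^{-1}$ and $f$ is a local diffeomorphism. It is onto by \eqref{shift}. Given $x,y$, take $v$ as in Lemma \ref{killing}. Then \eqref{shift} gives $|f(y)-f(x)|=|v|=d(x,y)$. In particular, $f$ is one-to-one.
\end{proof}

\begin{remark}
The map $f$ carries $V_1,\dots,V_d$ to the coordinate vector fields. So the $V_i$ commute, and all the functions $\omega_{ij}^l$ vanish.
\end{remark}

\section{Short-time expansion of the density}

\begin{proof}[Proof of Theorems \ref{exact} and \ref{BOthm}]
Let $f$ be given by Proposition \ref{flat}. Fix $T>0$ and a sample path for which $B$ and $X=X^x$ are $\lambda$-H\"older on $[0,T]$. By \eqref{sde} and \eqref{young},
\[
X_t-X_s=\sigma(X_s)(B_t-B_s)+O(|t-s|^{2\lambda}).
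\]
The path $X$ is bounded on $[0,T]$ and $Df\,\sigma=I$, so Taylor's formula gives
\[
f(X_t)-f(X_s)=B_t-B_s+O(|t-s|^{2\lambda}).
\]
Thus $f(X)-B$ is H\"older continuous with exponent $2\lambda>1$, and is therefore constant. We conclude that, almost surely,
\[
X^x_t=f^{-1}\big(f(x)+B_t\big),\qquad t\ge0.
\]
Since $B_t$ is centered Gaussian with covariance $t^{2H}I$, the change of variables formula shows that $X^x_t$ has the smooth density
\[
p(t;x,y)=\frac{|\det Df(y)|}{(2\pi t^{2H})^{d/2}}\,e^{-\frac{|f(y)-f(x)|^2}{2t^{2H}}}.
\]
Substituting $Df=\sigma^{-1}$ and $|f(y)-f(x)|=d(x,y)$ gives the formula of Theorem \ref{exact}.

This formula is \eqref{expansion} on $V=\mr^d$, with $c_0(x,y)=(2\pi)^{-d/2}|\det\sigma(y)|^{-1}$ and with all the other coefficients and all the remainders equal to zero. The function $c_0$ is smooth by (A1), and \eqref{remainder} holds for all $\alpha,\beta,k$ and every $t_0>0$ because $r_{N+1}=0$.
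\end{proof}

\begin{remark}
On the diagonal we get $p(t;x,x)=(2\pi)^{-d/2}|\det\sigma(x)|^{-1}t^{-Hd}$. This agrees with the leading coefficient computed in \cite{BO}. The next coefficient found there is a quadratic form in $\omega$, and it vanishes because $\omega=0$.
\end{remark}

\end{document}
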